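\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{Optimal construction of quantum states from a given number of coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well a pure state of a harmonic oscillator can be approximated by a superposition of $N$ coherent states with unrestricted positions and coefficients. For every state and every $N$, the least infidelity is shown to equal, up to a factor polynomial in $N$, the weight left outside the $N$ leading Schmidt components when the state is divided on a balanced beam splitter. The bound on this factor does not depend on the state or on its energy. We deduce the exact error exponents of number states, displaced squeezed number states and amplitude-squeezed states. For the last two families, the superpositions on an ellipse and on a lattice considered in the literature are at least exponentially worse than the optimal ones.
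\end{abstract}

\section{Introduction}

Finite superpositions of coherent states are a standard means of building nonclassical states of an oscillator. The early constructions put the coherent states on a circle or along a line in phase space \cite{Janszky,Szabo}, and free positions have been explored numerically \cite{Kenfack}. Adam et al.\ \cite{Adam} used a genetic algorithm to optimize 12 coherent states on an ellipse and 9 on a square lattice. They found targets for which these geometries outperform the line or the circle. Such comparisons leave open how small the error can be made over all geometries.

The same question arises in the classical simulation of linear optics, where the number of coherent states determines the cost \cite{MA}. Upper bounds for general states come from truncating the photon number, and special decompositions are known for the squeezed vacuum \cite{MA,GHA}. With real amplitudes, the latter case is a quadrature problem for the Gaussian kernel, for which scaled Gauss--Hermite rules converge exponentially \cite{KS,KOG}.

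The case of zero error is well understood. Vogel and Sperling \cite{VS} showed that a beam splitter turns the number of superposed coherent states into the Schmidt rank of the output. Cottier and Chabaud \cite{CC} characterized the single-mode limits of $N$-term superpositions through the rank of a Hankel matrix. They also obtained lower bounds on the error from the singular values of this matrix, and asked how tight the known bounds are. Related lower bounds for multimode number states are given in \cite{RS}.

On the Hardy space, the theorem of Adamyan, Arov and Krein \cite{AAK} says that the best approximation of a Hankel operator by operators of rank $N$ can be chosen to be Hankel. That theorem and its weighted extension \cite{TV} need a contractive shift. They do not cover the Hankel forms of the oscillator \cite{JPR}, for which the shift is the unbounded annihilation operator.

Here we prove that the Hankel lower bound, normalized as it is by a beam splitter, is attained for every state up to a polynomial factor. The two bounds refer to the \emph{same} number of coherent states, so they determine exact error exponents.

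Section~\ref{sec:bs} recalls the lower bound and states the main result. Section~\ref{sec:loc} proves it for states confined to a bounded region of phase space, and section~\ref{sec:all} removes this restriction. In section~\ref{sec:ex} we apply it to targets studied in \cite{Adam}.

\section{Coherent-state superpositions on a beam splitter}\label{sec:bs}

We first collect known facts. A vector $\psi=\sum_k\psi_k\ket{k}$, not necessarily normalized, is identified with the entire function $\psi(z)=\sum_k\psi_kz^k/\sqrt{k!}$. The annihilation operator is then $a=d/dz$, and $\ket{\alpha}$ is proportional to $e^{\alpha z}$.

The misfit between a normalized target $\Psi$ and a normalized superposition $\Psi_N=\sum_{k=1}^Nc_k\ket{\alpha_k}$ is
\begin{equation}
\epsilon=1-|\langle\Psi_N|\Psi\rangle|^2 .
\end{equation}
Let $\epsilon_N(\Psi)$ be its infimum over all complex $c_k$ and $\alpha_k$. Then $\epsilon_N=E_N^2$, where $E_N(\psi)$ is the distance from $\psi$ to the set of unnormalized $N$-term superpositions.

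If $q(a)\phi=0$ for a nonzero polynomial $q$ of degree at most $N$, then $E_N(\phi)=0$ \cite{MA,CC}. Indeed, $\phi$ is a combination of functions $z^je^{\alpha z}$, with $j$ smaller than the multiplicity of the root $\alpha$ of $q$. These are limits of difference quotients in $\alpha$.

A balanced beam splitter with vacuum at its second input is the isometry
\begin{equation}\label{eq:J}
(J\psi)(z,z')=\psi\Big(\frac{z+z'}{\sqrt2}\Big),\qquad
(J^\dagger F)(z)=F\Big(\frac z{\sqrt2},\frac z{\sqrt2}\Big).
\end{equation}
Define a linear functional on polynomials by $L_\psi(x^k)=2^{-k/2}\sqrt{k!}\,\psi_k$. For $\psi=e^{\sqrt2yz}$ it is evaluation at $y$. We identify $J\psi$ with its matrix of photon-number amplitudes,
\begin{equation}\label{eq:H}
(H_\psi)_{jk}=\frac{L_\psi(x^{j+k})}{\sqrt{j!\,k!}}
=2^{-(j+k)/2}\binom{j+k}{j}^{1/2}\psi_{j+k}.
\end{equation}
With $\|\cdot\|_2$ denoting the Hilbert--Schmidt norm, we have
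\begin{equation}\label{eq:shift}
H_\psi^T=H_\psi,\qquad \|H_\psi\|_2=\|\psi\|,\qquad aH_\psi=H_\psi a^T .
\end{equation}
The singular values $s_1\ge s_2\ge\dots$ of $H_\psi$ are the Schmidt coefficients of the output. We put
\begin{equation}
T_N(\psi)=\sum_{k>N}s_k^2 .
\end{equation}
Displacements and rotations of phase space preserve $E_N$. They also preserve the $s_k$, because they act on the two output modes separately.

An $N$-term superposition gives a matrix of rank at most $N$ \cite{VS}. By the Eckart--Young theorem, the Hilbert--Schmidt distance from $H_\psi$ to the matrices of rank at most $N$ is $\sqrt{T_N}$. Hence $\epsilon_N\ge T_N$. This is the argument of \cite{CC} with rescaled rows and columns. Our main result is its converse.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, for every normalized single-mode state $\Psi$ and every $N\ge1$,
\begin{equation}\label{eq:main}
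T_N(\Psi)\le\epsilon_N(\Psi)\le CN^{145}\,T_N(\Psi).
\end{equation}
The factor $CN^{145}$ cannot be replaced by any number smaller than $\sqrt{\pi N}$.
\end{theorem}

We have not optimized the power of $N$. In the next two sections $C$ denotes absolute constants, which may change from line to line.

\section{Coherent-state superpositions in a bounded region of phase space}\label{sec:loc}

In this section we treat targets whose output modes have bounded amplitude.

\begin{proposition}\label{pr:loc}
Let $W$ be a finite-dimensional subspace with $aW\subset W$ and $\|aw\|\le R\|w\|$ for $w\in W$, where $R\ge2$. If $H_\phi\in W\otimes W$, then for every $N\ge0$
\[
E_N(\phi)\le CR^{10}s_{N+1}(\phi).
\]
\end{proposition}

For example, a state with at most $n\ge1$ photons satisfies $\epsilon_N\le Cn^{10}s_{N+1}^2$.

Instead of choosing the $N$ coherent states, we construct the remainder to be subtracted from $\phi$. It is supported on many auxiliary points, which are chosen to maximize a determinant. This is the idea behind Fekete points and maximal-volume submatrices \cite{GT}. The symmetric form that we use, with its bound $\sqrt2$, is adapted from Mehrmann and Poloni \cite{MP}.

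\begin{proof}
By homogeneity it suffices to show that
\begin{equation}\label{eq:scale}
s_{N+1}(\phi)\le\frac1{200R^2}\quad\text{implies}\quad E_N(\phi)\le CR^8 .
\end{equation}
Write $L=L_\phi$ and
\[
\mu=R^{-2},\qquad \omega(x)=e^{-(1+\mu)|x|^2/2},\qquad
\|f\|_\omega=\sup_{x\in\mathbb C}\omega(x)|f(x)| .
\]

\emph{Step 1: two estimates for polynomials.}
Let $f=\sum_kf_kx^k/\sqrt{k!}$ be a polynomial and $w\in W$ a unit vector. Apply the Cauchy--Schwarz inequality to
\[
\sum_kw_kf_k=\frac1\pi\int w(\bar x)f(x)e^{-|x|^2}d^2x .
\]
The result is
\[
\Big|\sum_kw_kf_k\Big|^2
\le\frac{\|f\|_\omega^2}{\pi\mu}\int|w(x)|^2e^{-(1-2\mu)|x|^2}d^2x
=R^2\|f\|_\omega^2\sum_k\frac{|w_k|^2}{(1-2\mu)^{k+1}} .
\]
Here $(1-2\mu)^{-1}\le1+4\mu\le2$, and
\[
\sum_k(1+4\mu)^k|w_k|^2=\sum_j\frac{(4\mu)^j}{j!}\|a^jw\|^2\le e^4 .
\]
Therefore
\begin{equation}\label{eq:W}
\Big|\sum_kw_kf_k\Big|\le11R\,\|f\|_\omega .
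\end{equation}

Next suppose that $\omega|f|\le b$ on the unit disc centred at $y$. The function
\begin{equation}\label{eq:F}
F(z)=\omega(y)f(y+z)e^{-(1+\mu)\bar yz}
\end{equation}
satisfies $|F(z)|\le2b$ for $|z|\le1$. Cauchy's inequalities give $\omega(y)|f'(y)|\le Cb(1+|y|)$. If $f(y)=0$, they give
\begin{equation}\label{eq:cauchy}
\omega(y)|f'(y)|\le2b,\qquad
\omega(y)|f''(y)|\le4b+3|y|\,\omega(y)|f'(y)| .
\end{equation}

\emph{Step 2: the auxiliary points.}
Fix an integer $\nu\ge N+2$. All bounds below are independent of $\nu$. Put
\[
v(x)=(1,x,\dots,x^{\nu-1})^T,\qquad G=\big(L(x^{j+k})\big)_{0\le j,k<\nu}.
\]
For a list $y_1,\dots,y_m$ of complex numbers, with $m\ge0$, write $\omega_j=\omega(y_j)$. Let $V$ have the columns $\omega_jv(y_j)$, and set
\[
\mathcal M=\begin{pmatrix}G&V\\V^T&0\end{pmatrix}.
\]
The determinant vanishes if $m>\nu$ or if two points coincide. It is nonzero for $\nu$ distinct points, and it tends to zero as $\max_j|y_j|\to\infty$. So $|\det\mathcal M|$ attains a positive maximum over all lists of all lengths.

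Fix a maximizing list and write
\[
\mathcal M^{-1}=\begin{pmatrix}K&\Lambda\\ \Lambda^T&-\Sigma\end{pmatrix},\qquad
K(x,t)=v(x)^TKv(t),\qquad \ell_j(x)=\big(v(x)^T\Lambda\big)_j .
\]
The matrices $K$ and $\Sigma$ are symmetric. The four blocks of $\mathcal M\mathcal M^{-1}=1$ state that, for $\deg f<\nu$,
\begin{gather}
K(x,y_j)=0,\qquad \omega_i\ell_j(y_i)=\delta_{ij},\notag\\
L(f\ell_j)=\sum_i\omega_if(y_i)\Sigma_{ij},\label{eq:ell}\\
f(t)=L\big(fK(\cdot,t)\big)+\sum_j\omega_jf(y_j)\ell_j(t).\label{eq:rep}
\end{gather}

Bordering $\mathcal M$ symmetrically by a matrix of columns $U$, with a zero corner, multiplies $|\det\mathcal M|$ by $|\det(U^T\mathcal M^{-1}U)|$. The column $(\omega(t)v(t),0)$ adds the point $t$ to the list. The coordinate vector belonging to $y_j$ deletes $y_j$. By maximality, for any two such columns the symmetric matrix $U^T\mathcal M^{-1}U$ has diagonal entries and determinant of modulus at most 1. Its off-diagonal entry therefore has modulus at most $\sqrt2$. Thus
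\begin{equation}\label{eq:max}
|\Sigma_{ij}|\le\sqrt2,\qquad \|\ell_j\|_\omega\le\sqrt2,\qquad
\omega(x)\omega(t)|K(x,t)|\le\sqrt2 .
\end{equation}

For $f=\ell_j$ and $y=y_j$, the function \eqref{eq:F} has $F(0)=1$ and $|F|\le3$ on the unit disc. By Jensen's formula it has no zero in $|z|<1/3$. So the points are at least $1/3$ apart, and at most $(6t+1)^2$ of them have modulus at most $t$. With $\rho_j=1+|y_j|$, it follows that
\begin{equation}\label{eq:sums}
\sum_je^{-\mu|y_j|^2/2}\le CR^2,\qquad
\sum_j\rho_j^4e^{-\mu|y_j|^2/2}\le CR^6 .
\end{equation}

\emph{Step 3: the number of points.}
We claim that
\begin{equation}\label{eq:count}
\nu-m\le N .
\end{equation}
The polynomials of degree less than $\nu$ that vanish at all the $y_j$ form a space of dimension $\nu-m$. If \eqref{eq:count} fails, this space contains some $f\neq0$ whose coefficient vector $(f_k)$ is annihilated by the $N$ leading terms of the singular value decomposition of $H_\phi$.

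The sum of the other terms lies in $W\otimes W$ and has operator norm $s_{N+1}$. By \eqref{eq:W},
\[
|L(fg)|\le121R^2s_{N+1}\|f\|_\omega\|g\|_\omega
\]
for every polynomial $g$. Equations \eqref{eq:scale}, \eqref{eq:rep} and \eqref{eq:max} now give
\[
\|f\|_\omega\le\frac{121\sqrt2}{200}\|f\|_\omega<\|f\|_\omega .
\]
This contradiction proves \eqref{eq:count}. In particular $m\ge2$.

\emph{Step 4: a polynomial of degree at most $N$.}
Label the points so that $y_1$ has the least modulus. Then $|y_j-y_1|\le2\rho_j$. The polynomials
\[
\theta_1(x)=(x-y_1)\ell_1(x),\qquad
\theta_2(x)=(x-y_1)\,\omega_1\,\partial_tK(x,t)\big|_{t=y_1}
\]
have degree at most $\nu$ and vanish at all the $y_j$. Let $\deg f\le\nu-2$. Apply \eqref{eq:ell}, and the derivative of \eqref{eq:rep} at $t=y_1$, to $(x-y_1)f$. This gives
\begin{equation}\label{eq:theta}
L(\theta_bf)=\sum_j\xi_{bj}\,\omega_jf(y_j),\qquad b=1,2,
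\end{equation}
where
\[
\xi_{1j}=(y_j-y_1)\Sigma_{j1},\qquad
\xi_{2j}=\delta_{j1}-(y_j-y_1)\,\omega_1\ell_j'(y_1).
\]
By \eqref{eq:cauchy} and \eqref{eq:max},
\begin{equation}\label{eq:thetabound}
\omega(x)|\theta_b(x)|\le C|x-y_1|,\qquad |\xi_{bj}|\le C\rho_j .
\end{equation}

Put $d_{bj}=\omega_j\theta_b'(y_j)$. For $j\ne1$, the value of $L$ on $\theta_1\theta_2/[(x-y_1)(x-y_j)]$ can be computed from \eqref{eq:theta} with $b=1$ or with $b=2$. Only the points $y_1$ and $y_j$ contribute. Equating the two results gives
\begin{equation}\label{eq:wr}
\xi_{2j}d_{1j}-\xi_{1j}d_{2j}=\xi_{21}d_{11}-\xi_{11}d_{21}=1 .
\end{equation}
Hence $|d_{1j}|^2+|d_{2j}|^2\ge(C\rho_j)^{-2}$ for every $j$.

Take numbers $\delta_j$ proportional to $e^{-\mu|y_j|^2/2}$ with sum $1/2$. For a uniformly random unit vector $(u_1,u_2)\in\mathbb C^2$, the event
\[
|u_1d_{1j}+u_2d_{2j}|^2<\delta_j\big(|d_{1j}|^2+|d_{2j}|^2\big)
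\]
has probability $\delta_j$. We can therefore fix a unit vector for which none of these events occurs.

Set $\theta=u_1\theta_1+u_2\theta_2$, and form $\xi_j$ and $d_j$ by the same combination. Equations \eqref{eq:theta} and \eqref{eq:thetabound} hold for $\theta$ and $\xi_j$. By \eqref{eq:sums},
\begin{equation}\label{eq:d}
|d_j|^{-1}\le C\beta_j,\qquad \beta_j=R\rho_je^{\mu|y_j|^2/4}.
\end{equation}
In particular the $y_j$ are simple zeros of $\theta$. Thus $\theta=q\prod_j(x-y_j)$, where $q(y_j)\neq0$ and, by \eqref{eq:count}, $\deg q\le N$.

\emph{Step 5: the remainder.}
The polynomials $\varphi_j=\theta/[d_j(x-y_j)]$ have degree less than $\nu$, are divisible by $q$, and satisfy $\omega_i\varphi_j(y_i)=\delta_{ij}$. So $L(\varphi_j\ell_j)=\Sigma_{jj}$ by \eqref{eq:ell}.

Let $g$ be a multiple of $q$ with $\deg g\le\nu-2$. Then
\[
g-\sum_j\omega_j^2g(y_j)\varphi_j\ell_j=\theta f
\]
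for a polynomial $f$, since the left side is divisible by $q$ and vanishes at every $y_j$. Dividing by $\theta$ shows that $f=O(x^{\nu-2})$ at infinity, so \eqref{eq:theta} applies to $f$. The product $\varphi_i\ell_i$ has a double zero at $y_j$ for $i\ne j$. Differentiating at $y_j$ therefore gives
\[
f(y_j)=\frac{\omega_j}{d_j}\big[g'(y_j)-\gamma_jg(y_j)\big],\qquad
\gamma_j=\frac{\omega_j\theta''(y_j)}{2d_j}+\omega_j\ell_j'(y_j).
\]
We arrive at
\begin{equation}\label{eq:rem}
L(g)=\sum_j\omega_j^2\Big\{\Sigma_{jj}\,g(y_j)+\frac{\xi_j}{d_j}\big[g'(y_j)-\gamma_jg(y_j)\big]\Big\}.
\end{equation}
By step 1, \eqref{eq:thetabound} and \eqref{eq:d}, both $|\xi_j/d_j|$ and $|\gamma_j|$ are at most $C\rho_j\beta_j$.

The functionals $g\mapsto g(y)$ and $g\mapsto g'(y)$ belong to the vectors $e^{\sqrt2yz}$ and $\sqrt2\,ze^{\sqrt2yz}$. Their norms are $e^{|y|^2}$ and at most $2(1+|y|)e^{|y|^2}$. Hence the right side of \eqref{eq:rem} is $L_{r_\nu}(g)$ for a vector $r_\nu$ with
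\[
\|r_\nu\|\le C\sum_j\rho_j^2\beta_j^2e^{-\mu|y_j|^2}
=CR^2\sum_j\rho_j^4e^{-\mu|y_j|^2/2}\le CR^8 .
\]

Finally, scale $q=q_\nu$ to have a unit coefficient vector, and let $\nu\to\infty$. Along a subsequence, $q_\nu$ tends to a nonzero polynomial $q_\infty$ of degree at most $N$, and $r_\nu$ tends weakly to a vector $r$ with $\|r\|\le CR^8$. Equation \eqref{eq:rem} gives $L_{\phi-r}(x^kq_\infty)=0$ for every $k\ge0$. This says that $q_\infty(a/\sqrt2)(\phi-r)=0$. Thus $E_N(\phi)\le\|r\|$, which proves \eqref{eq:scale}.
\end{proof}

\section{Coherent-state superpositions in the whole phase space}\label{sec:all}

We now prove theorem~\ref{th:main}. The target is first approximated with polynomially many coherent states. These are divided into well-separated groups, and proposition~\ref{pr:loc} is applied to each group. Both stages use the following consequence of $[a,a^\dagger]=1$, which is a variant of Henrici's estimate for nonnormal matrices \cite{Henrici}.

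\begin{lemma}\label{le:schur}
Let $P$ be the orthogonal projection onto an $n$-dimensional subspace of the domain of $a$. Put $A=PaP$, $B=Pa(1-P)$ and $B'=(1-P)aP$. Then
\begin{equation}\label{eq:ccr}
\|B\|_2^2=n+\|B'\|_2^2 .
\end{equation}
In a suitable orthonormal basis, $A=A_0+A_1$, where $A_0$ is the diagonal matrix of eigenvalues of $A$ and $\|A_1\|_2\le\sqrt n\,\|B\|_2$.
\end{lemma}

\begin{proof}
The commutation relation gives $\|Pa\|_2^2-\|aP\|_2^2=n$, which is \eqref{eq:ccr}. Choose a basis in which $A$ is upper triangular, and let $P_j$ project onto its first $j$ vectors. Then $(1-P_j)aP_j=B'P_j$. Applying \eqref{eq:ccr} to $P_j$ gives
\[
\|P_ja(1-P_j)\|_2^2\le j+\|B'\|_2^2\le\|B\|_2^2 .
\]
The $j$th row of $A_1$ is part of $P_ja(1-P_j)$. Summing over $j$ proves the bound.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:main}]
Both $E_N$ and $\sqrt{T_N}$ are continuous in the state, so we may assume that $\Psi$ has finitely many photon-number components. Write $H=H_\Psi$ and $T=T_N(\Psi)$.

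\emph{Step 1: a gap in the Schmidt spectrum.}
Let $n$ be the largest index in $\{1,\dots,N\}$ with $s_n^2>(1+1/N)s_{n+1}^2$, and let $n=0$ if there is none. Then
\[
s_{n+1}^2\le e\,s_{N+1}^2\le3T,\qquad T_n(\Psi)\le4NT .
\]
If $n=0$, then $\epsilon_N\le1=T_0\le4NT$ and we are done.

Otherwise let $P$ project onto the $n$ leading left singular vectors of $H$. Since $H$ is symmetric, $PH=HP^T$. Together with \eqref{eq:shift} this gives $B'H=HB^T$, and so
\[
s_n\|B'\|_2\le\|HB^T\|_2\le s_{n+1}\|B\|_2 .
\]
The gap and lemma~\ref{le:schur} now yield
\begin{equation}\label{eq:B}
\|B\|_2^2\le n(N+1)\le2N^2,\qquad \|A_1\|_2^2\le2N^3,\qquad \|HB^T\|_2^2\le6N^2T .
\end{equation}

\emph{Step 2: polynomially many coherent states.}
Let $u_1,\dots,u_n$ be the basis in lemma~\ref{le:schur}, and let $\lambda_1,\dots,\lambda_n$ be the diagonal entries of $A_0$. Put $X_i=H\bar u_i$ and $\eta_i=HB^T\bar u_i$. By \eqref{eq:shift},
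\[
aX_i=\sum_jA_{ij}X_j+\eta_i .
\]
For the $n$-tuples $X$ and $\eta$ we write this as $(a-A)X=\eta$, where $\|\eta\|^2\le6N^2T$.

Let $\chi$ be the characteristic polynomial of $A$. Put $\kappa=8N^3$ and $\mathcal V=\ker\chi(a)^\kappa$. With $D$ the displacement operator, define $G_i$ by
\[
G_iD(\lambda_i)\ket k=
\begin{cases}(k+1)^{-1/2}D(\lambda_i)\ket{k+1},&k\ge\kappa,\\0,&k<\kappa.\end{cases}
\]
Then $\|G_i\|\le\kappa^{-1/2}$, and $(a-\lambda_i)G_i-1$ has its range in $\mathcal V$. For $\mathcal G=\bigoplus_iG_i$ we have $\|A_1\mathcal G\|\le1/2$ by \eqref{eq:B}. The tuple
\[
Y=\mathcal G(1-A_1\mathcal G)^{-1}\eta
\]
therefore satisfies $\|Y\|^2\le3T$, and every component of $(a-A)(X-Y)$ lies in $\mathcal V$.

Apply the adjugate of $a-A$, whose entries are polynomials in $a=d/dz$ and so preserve $\mathcal V$. We obtain $\chi(a)(X_i-Y_i)\in\mathcal V$. Thus $X_i-Y_i$ lies in $\ker\chi(a)^{\kappa+1}$. Let $\Pi$ be the orthogonal projection onto this kernel. Since $HP^T=\sum_iX_iu_i^T$,
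\[
\|(1-\Pi)H\|_2\le\sqrt{T_n}+\|Y\|\le4\sqrt{NT}.
\]
By the symmetry of $H$, the vector $\phi=J^\dagger(\Pi H\Pi^T)$ satisfies
\begin{equation}\label{eq:coarse}
\|\Psi-\phi\|\le\|H-\Pi H\Pi^T\|_2\le8\sqrt{NT}.
\end{equation}

By \eqref{eq:J}, $\phi$ is a combination of the functions
\[
z^je^{\sqrt2xz},\qquad x=\frac{\lambda+\lambda'}2,\qquad j<(\kappa+1)(m_\lambda+m_{\lambda'}),
\]
where $\lambda,\lambda'$ are roots of $\chi$ with multiplicities $m_\lambda,m_{\lambda'}$. There are at most $N^2$ points $x$ and at most $M=18N^5$ such functions.

\emph{Step 3: separated groups.}
Join two of the points $x$ if their distance is at most $3M$, and label the connected components by $c$. Write $\phi=\sum_c\phi_c$ accordingly. Let $W_c$ be spanned by the functions $z^je^{xz}$ for those pairs $(j,x)$ above with $x$ in component $c$. Then $aW_c\subset W_c$ and $H_{\phi_c}\in W_c\otimes W_c$. The dimensions $M_c$ of these spaces have sum at most $M$.

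Apply lemma~\ref{le:schur} to the projection $P_c$ onto $W_c$, and call the resulting operators $A^c$ and $B^c$. Here $B'=0$, so $\|B^c\|_2^2=M_c$ and $\|A_1^c\|_2\le M_c$. For $c\neq c'$, the operator $O=P_cP_{c'}$ satisfies
\[
OA^{c'}-A^cO=B^cP_{c'} .
\]
The eigenvalues of $A^c$ and $A^{c'}$ are more than $3M$ apart. The left side therefore has Hilbert--Schmidt norm at least $(3M-M_c-M_{c'})\|O\|_2\ge2M\|O\|_2$. Hence
\[
\sum_{c\ne c'}\|P_cP_{c'}\|_2^2\le\sum_{c\ne c'}\frac{M_c}{4M^2}\le\frac14 .
\]
So the summation map $\mathcal S$ on the external orthogonal sum $\bigoplus_cW_c$ satisfies $\mathcal S^\dagger\mathcal S\ge1/2$.

Let $\sigma$ be the $(N+1)$th singular value of $\bigoplus_cH_{\phi_c}$. Since $H_\phi=\mathcal S(\bigoplus_cH_{\phi_c})\mathcal S^T$, equation \eqref{eq:coarse} gives
\[
\sigma\le2s_{N+1}(\phi)\le18\sqrt{NT}.
\]
Let $N_c$ be the number of singular values of $H_{\phi_c}$ that exceed $\sigma$. Then $\sum_cN_c\le N$ and $s_{N_c+1}(\phi_c)\le\sigma$.

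Displace $\phi_c$ so that one point of its component moves to the origin. On the displaced space $W_c$, the norm of $a$ is at most $3MN^2+M\le72N^7$. Proposition~\ref{pr:loc} gives $E_{N_c}(\phi_c)\le CN^{70}\sigma$. There are at most $N^2$ components, so
\[
E_N(\Psi)\le\|\Psi-\phi\|+\sum_cE_{N_c}(\phi_c)\le CN^{72}\sqrt{NT}.
\]
This proves \eqref{eq:main}.

\emph{Step 4: a growing factor is necessary.}
Take $\psi=\ket{N-1}+t\ket{2N}$ with $t\downarrow0$. The block $j,k<N$ of $H_\psi$ is invertible and independent of $t$. The block $j,k\ge N$ has the single nonzero entry $t\,2^{-N}\binom{2N}{N}^{1/2}$. Subtracting the Schur complement from this block leaves a matrix of rank $N$, so
\[
\sqrt{T_N(\psi)}\le t\,2^{-N}\binom{2N}{N}^{1/2}+O(t^2).
\]

On the other hand, the determinant of the block $j,k\le N$ of $H_\phi$ is a polynomial in $\phi_0,\dots,\phi_{2N}$ that vanishes on all $N$-term superpositions. Its differential at $\ket{N-1}$ is a nonzero multiple of $d\phi_{2N}$. Every $N$-term superposition within distance $t$ of $\psi$ thus has $\phi_{2N}=O(t^2)$, and $E_N(\psi)\ge t-O(t^2)$. Consequently
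\[
\liminf_{t\to0}\frac{E_N(\psi)^2}{T_N(\psi)}\ge4^N\Big/\binom{2N}{N}\ge\sqrt{\pi N}.\qedhere
\]
\end{proof}

\section{Optimal superpositions and superpositions on an ellipse or a lattice}\label{sec:ex}

We now consider three families of targets from \cite{Adam}.

First we take the number states. By \eqref{eq:H}, the squared Schmidt coefficients for $\ket n$ are the numbers $2^{-n}\binom nk$. For $1\le N\le n$ we thus have
\[
s_{N+1}^2=2^{-n}\binom{n}{\lceil(n+N)/2\rceil},\qquad s_{N+1}^2\le T_N\le n\,s_{N+1}^2 .
\]
Theorem~\ref{th:main} and Stirling's formula give the following result.

\begin{corollary}
Uniformly for $n\ge2$ and $1\le N\le n$, with $x=N/n$,
\[
\ln\epsilon_N(\ket n)=-\frac n2\big[(1+x)\ln(1+x)+(1-x)\ln(1-x)\big]+O(\ln n).
\]
\end{corollary}

Next we turn to the displaced squeezed number states, for which the ellipse was proposed. More generally, let
\begin{equation}\label{eq:sq}
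\Psi=D(Z)S(\zeta)\sum_{k=0}^nb_k\ket k,\qquad b_n\ne0,\quad |\zeta|=r>0,
\end{equation}
where $S(\zeta)=\exp[(\zeta^*a^2-\zeta a^{\dagger2})/2]$. From here on, constants may depend on the target.

\begin{theorem}\label{th:sq}
For the normalized state \eqref{eq:sq},
\begin{equation}\label{eq:rate}
\ln\epsilon_N=2N\ln\tanh(r/2)+O(\ln N).
\end{equation}
Suppose that, along some sequence $N\to\infty$, superpositions with amplitudes $\alpha_1,\dots,\alpha_N$ have misfit at most $e^{o(N)}\tanh^{2N}(r/2)$. Then the distribution of the points $\alpha_k/\sqrt{N\sinh r}$ converges weakly to the semicircle law
\[
d\varsigma(t)=\frac1{2\pi}\sqrt{4-t^2}\,dt,\qquad -2\le t\le2,
\]
on the antisqueezed axis.
\end{theorem}

\begin{proof}
After a displacement and a rotation, $\Psi(z)$ is a polynomial of degree $n$ times $e^{z^2\tanh r/2}$. It therefore has a representation along the real axis \cite{Szabo},
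\[
\Psi(z)=\int_{\mathbb R}e^{\sqrt2xz}\,w_0(x)\,e^{-x^2\coth r}dx,
\]
with a polynomial $w_0$ of degree $n$.

Let $h_k$ be the orthonormal Hermite polynomials of the standard normal distribution. Put $\lambda=\tanh(r/2)$ and $b^2=\frac12\sinh r$. As in Gaussian-kernel quadrature \cite{KS}, we use Mehler's formula:
\[
e^{\bar xx'}=\sum_k\overline{e_k(x)}\,e_k(x'),\qquad
e_k(x)=(1-\lambda^2)^{1/4}\lambda^{k/2}h_k(x/b)\,e^{\lambda x^2/2}.
\]
It shows that $e^{xz}\mapsto(e_k(x))_{k\ge0}$ extends to an isometry. Apply this isometry to both output modes. Since $\coth r-\lambda=1/(2b^2)$, the matrix $H_\Psi$ becomes
\[
\mathcal H=\Delta\,w(X)\,\Delta,\qquad \Delta=\operatorname{diag}(\lambda^{k/2}).
\]
Here $w$ has degree $n$, and $X=a+a^\dagger$ is the matrix of multiplication by $y$ in the basis $h_k(y)$.

The $k$th column of the band matrix $\mathcal H$ has norm at most $C(k+1)^{n/2}\lambda^k$. Hence $T_N\le CN^n\lambda^{2N}$. If a vector $v$ is supported on the indices $k\le d$, then $[a,X]=1$ gives
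\[
\|v\|\le2\sqrt{d+1}\,\|(X-\operatorname{Re}y)v\|\le2\sqrt{d+1}\,\|(X-y)v\|
\]
for every complex $y$. Factorizing $w$, we find
\begin{equation}\label{eq:unc}
\|v\|\le CN^{n/2}\|w(X)v\|\qquad\text{for $v$ supported on }k\le N .
\end{equation}
On this space of dimension $N+1$ we thus have $\|\mathcal Hv\|\ge C^{-1}N^{-n/2}\lambda^N\|v\|$. So $s_{N+1}\ge C^{-1}N^{-n/2}\lambda^N$, and theorem~\ref{th:main} gives \eqref{eq:rate}.

For the second assertion, let $q(y)$ be a constant multiple of $\prod_{k=1}^N(y-\alpha_k/\sqrt{\sinh r})$. Put $f=wq$ and $d=N+n$. Denote the vectors of Hermite coefficients of $q$ and $f$ by $\mathbf q$ and $\mathbf f=w(X)\mathbf q$, and choose the constant so that $\|\mathbf f\|=1$.

The transformed matrix of any superposition of the $\ket{\alpha_k}$ annihilates $\Delta^{-1}\mathbf q$. By \eqref{eq:unc} and the hypothesis,
\[
\|\Delta\mathbf f\|=\|\mathcal H\Delta^{-1}\mathbf q\|
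\le\sqrt\epsilon\,\lambda^{-N/2}\|\mathbf q\|\le\lambda^{N/2}e^{o(N)} .
\]
Some coefficient satisfies $|f_k|\ge(d+1)^{-1/2}$, and the last inequality forces $k=d-o(d)$.

Write $f=\sum_mp_my^m$. The Hermite expansion of the monomials gives
\[
|f_k|=\Big|\sum_jp_{k+2j}\frac{(k+2j)!}{2^jj!\sqrt{k!}}\Big|
\le\sum_j|p_{k+2j}|\sqrt{(k+2j)!}\;\frac{d^j}{j!}.
\]
Here $j\le(d-k)/2=o(d)$, so $d^j/j!\le e^{o(d)}$. Hence $|p_m|\sqrt{m!}\ge e^{-o(d)}$ for some $m=d-o(d)$. By Cauchy's inequality and Stirling's formula, the functions $g_N(t)=d^{-1}\ln|f(\sqrt d\,t)|$ satisfy
\begin{equation}\label{eq:low}
\max_{|t|=\rho}g_N(t)\ge\ln\rho+\tfrac12-o(1)
\end{equation}
for each fixed $\rho>0$.

We finish with the standard argument for zeros of extremal polynomials \cite{ST}. The function
\[
\Phi(t)=\tfrac12+\int\ln|t-t'|\,d\varsigma(t')
\]
equals $t^2/4$ on $[-2,2]$, is harmonic elsewhere, and is $\ln|t|+\frac12+o(1)$ at infinity. Cram\'er's inequality $|h_k(y)|\le1.09\,e^{y^2/4}$, valid for real $y$, gives $g_N\le\Phi+o(1)$ on $[-2,2]$. The maximum principle extends this bound to the plane.

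By \eqref{eq:low} and the compactness theorem for subharmonic functions \cite[theorem 4.1.9]{Hormander}, every subsequence has a further subsequence that converges in $L^1_{\rm loc}$. Its limit $g$ is subharmonic, with $g\le\Phi$ and $\max_{|t|=\rho}g\ge\ln\rho+\frac12$. Thus $g-\Phi$ is subharmonic off $[-2,2]$ and attains its maximum, zero, at infinity. So $g=\Phi$ almost everywhere. Taking Laplacians shows that the distribution of the scaled zeros of $f$ tends to $\varsigma$. The $n$ zeros of $w$ do not affect this limit.
\end{proof}

The exponent in \eqref{eq:rate} does not depend on the photon number, the displacement or the phase of squeezing. None of the following geometries attains it.

\begin{corollary}
For the target \eqref{eq:sq}, restrict the amplitudes to one of the following:
\begin{itemize}
\item equidistant points on a line;
\item points on a centred circle;
\item points on a centred ellipse with phases $\phi_0+2\pi k/N$, as in \cite{Adam};
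\item a square lattice of $\sqrt N\times\sqrt N$ points.
\end{itemize}
There is $\eta>0$ such that, for all large $N$ and all choices of the geometric parameters and coefficients, the misfit is at least $e^{\eta N}\epsilon_N$.
\end{corollary}

\begin{proof}
Otherwise theorem~\ref{th:sq} would give a sequence of such configurations converging to the semicircle law. A probability measure that is a limit of equidistant points or of square lattices is a point mass, or is uniform on a segment or a square. A limit of points on centred circles has constant modulus. On the ellipse the phases stay equidistributed, whereas the semicircle law forces them to concentrate in two opposite directions.
\end{proof}

Finally we consider the amplitude-squeezed states. These are Gaussian superpositions of the states $\ket{Re^{i\phi}}$. We extend the integral over $\phi$ to the whole real line, so that the photon-number amplitudes are
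\begin{equation}\label{eq:amp}
\langle k|\Psi\rangle\propto\frac{R^k}{\sqrt{k!}}\exp\Big[-\frac{(k-\delta)^2}{2u^2}\Big],\qquad R,u>0,\quad \delta\in\mathbb R .
\end{equation}

\begin{theorem}
For the normalized state \eqref{eq:amp},
\[
\ln\epsilon_N=-\frac{3N^2}{u^2}+O(N\ln N).
\]
If the set of amplitudes of an $N$-term superposition is invariant under rotation by $2\pi/\sigma$ about the origin, with an integer $1\le\sigma\le N$, then its misfit satisfies
\begin{equation}\label{eq:sym}
\ln\epsilon\ge-\Big(1+\frac1\sigma+\frac1{\sigma^2}\Big)\frac{N^2}{u^2}-O(N\ln N).
\end{equation}
\end{theorem}

\begin{proof}
Put $p=e^{-1/u^2}$. Then $L_\Psi(x^k)=c\,\beta^kp^{k^2/2}$ with constants $c,\beta>0$. Hence
\[
(H_\Psi)_{jk}=c\,b_jb_k\,p^{jk},\qquad b_j=\beta^jp^{j^2/2}/\sqrt{j!}\,.
\]
Newton's interpolation formula at the points $1,p,p^2,\dots$ gives
\[
p^{jk}=\sum_{l=0}^k\binom kl_{\!p}\,\prod_{i=0}^{l-1}(p^j-p^i),
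\]
where the Gaussian binomial coefficients are at most $\prod_{i\ge1}(1-p^i)^{-1}$. The terms with $l<N$ form a matrix of rank at most $N$. The $l$th term vanishes unless $j,k\ge l$, and its modulus is at most $Cp^{l(l-1)/2}$. Therefore
\[
T_N\le Cp^{N(N-1)}\Big(\sum_{j\ge N}b_j^2\Big)^2\le p^{3N^2}e^{O(N)}.
\]
Theorem~\ref{th:main} gives the upper bound on $\epsilon_N$. The lower bound is the case $\sigma=1$ of \eqref{eq:sym}, which we now prove.

Let $\phi$ be an unnormalized superposition with the stated symmetry, and put $m=\lfloor N/\sigma\rfloor$. The points $\alpha_k/\sqrt2$ are zeros of $x\,q(x^\sigma)$ for a nonzero polynomial $q$ of degree at most $m$. So the matrix
\[
\Gamma(\phi)_{ji}=c^{-1}\beta^{-(1+j+\sigma i)}L_\phi(x^{1+j+\sigma i}),\qquad0\le i,j\le m,
\]
is singular. For the target,
\[
\Gamma(\Psi)_{ji}=p^{(1+j)^2/2}\;t_i^{\,j}\;p^{\sigma i+\sigma^2i^2/2},\qquad t_i=p^{\sigma i}.
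\]
The entries of the inverse of the Vandermonde matrix $(t_i^j)$ are coefficients of Lagrange polynomials. Since $|t_i-t_l|\ge(1-p)p^{\sigma\min(i,l)}$, their moduli are at most $2^m(1-p)^{-m}p^{-\sigma m^2/2}$. Thus
\[
\|\Gamma(\Psi)^{-1}\|\le e^{O(N)}p^{-(1+\sigma+\sigma^2)m^2/2}.
\]
Only photon numbers up to $2N+1$ enter $\Gamma$. Because $\Gamma(\phi)$ is singular,
\[
\|\Gamma(\Psi)^{-1}\|^{-1}\le\|\Gamma(\Psi)-\Gamma(\phi)\|\le e^{O(N\ln N)}\|\Psi-\phi\|.
\]
Squaring and using $m\le N/\sigma$ gives \eqref{eq:sym}.
\end{proof}

For these states the optimal coefficient of $-N^2/u^2$ is therefore 3. It is at most $7/4$ on the ellipse of \cite{Adam} with even $N$, at most $21/16$ on a centred square lattice, and at most 1 for equidistant points on a full circle.

\section{Conclusions}

For every pure single-mode state, the Schmidt coefficients behind a balanced beam splitter determine the least misfit of a superposition of $N$ coherent states, up to a factor polynomial in $N$. To this accuracy, the nonconvex optimization over positions and coefficients reduces to the singular values of one explicit matrix. Hankel lower bounds of the kind introduced in \cite{CC} are thus tight up to such a factor in the beam-splitter normalization.

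We have used this to find the optimal error exponents of number states, displaced squeezed number states and amplitude-squeezed states. For displaced squeezed number states, the optimal amplitudes follow a semicircle law along a line, and both the ellipse and the lattice lose an exponential factor. For amplitude-squeezed states, every rotational symmetry of the configuration loses a factor exponential in $N^2$.

These comparisons are asymptotic. The constant and the power in \eqref{eq:main} are too large to give useful numbers for the values $N=9$ and $N=12$ used in \cite{Adam}, and we have not addressed experimental preparation. The best power of $N$ in \eqref{eq:main} lies between $1/2$ and $145$ and remains open.

\end{document}
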